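# Regularity of the vacuum stress-energy on Majumdar–Papapetrou horizons for massless fields of spin 0, ½ and 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized stress-energy tensors of free massless scalar, Dirac and Maxwell fields in their ground states are shown analytically to extend continuously to every horizon of every Majumdar–Papapetrou spacetime. No spatial symmetry is assumed. The horizon value is found in closed form, up to the normalization of the renormalization scale. At any nonzero temperature the energy density diverges.

---

Extreme black holes are the standard examples of black holes at zero temperature. They are candidate end states of charged evaporation and the usual setting for microscopic counts of entropy, and any number of them can rest in equilibrium. These uses presuppose that the horizon of a large extreme hole survives the quantization of the fields around it.

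There have been reasons to doubt this. Trivedi [1] found that the vacuum stress-energy diverges on a two-dimensional extreme horizon, and four-dimensional analytic approximations also diverge [2]. Anderson, Hiscock and Loranz [3] then gave numerical evidence that the exact tensor of a massless scalar field is finite on the extreme Reissner–Nordström horizon at zero temperature. They also argued that it diverges at any other temperature. Later numerical work treated the massless Dirac field [4] and, by a new method, massless and massive scalar fields [5]. The anomaly-induced action gives an approximation for any spin that can be tuned to be finite [6], but it does not determine the exact tensor. All of this work concerns one spherical hole. We know of no exact treatment of the Maxwell field, or of any field near several holes.

In this letter we prove regularity for spins 0, ½ and 1 and for any finite number of holes, and we compute the horizon value. The method is to invert the horizon to infinity, expand the two-point function there with a controlled remainder, and show that the one dangerous term cancels against the conformal anomaly. The fields are a real massless scalar with arbitrary curvature coupling $\xi$, a neutral massless Dirac field, and a test Maxwell field distinct from the one that charges the holes. The test Maxwell field carries no flux through any horizon. We set $\hbar=1$ and use geometric units.

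The Majumdar–Papapetrou metric is

$$ds^2=-H^{-2}dt^2+H^2d\mathbf x^2,\qquad H=1+\sum_j\frac{M_j}{|\mathbf x-\mathbf x_j|}.\tag{1}$$

Place the hole under study, $j=1$, at the origin. Write $M=M_1$, $\rho=|\mathbf x|$, $\mathbf n=\mathbf x/\rho$, $d_j=|\mathbf x_j|$ and $h=H-M/\rho$. Let $h_0$ and $\nabla h_0$ be the value and gradient of $h$ at the origin. With $dv=dt+(M^2/\rho^2+2Mh_0/\rho)\,d\rho$, the metric is analytic and nondegenerate in $(v,\rho,\mathbf n)$ across the future horizon $\rho=0$ [7].

In the static orthonormal frame let $E$ be the energy density, $P$ the radial pressure, and $I,J$ tangential indices. Time reversal excludes an energy flux, so

$$T=-Eg+F\,d\rho^2+2\rho H^2T_{\rho I}\,d\rho\,e^I+\rho^2H^2(T_{IJ}+E\delta_{IJ})e^Ie^J,\qquad F=H^2(E+P),\tag{2}$$

where $e^I$ is a coframe on the unit sphere. The tensor is therefore continuous on the horizon if $E$, $T_{IJ}$, $HT_{\rho I}$ and $F$ have limits, uniformly in $\mathbf n$. For one hole, $F$ is the quantity studied in [3]. In general $F=T_{\mu\nu}\ell^\mu\ell^\nu$, with $\ell=H^2\partial_t-\partial_\rho$ null.

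We shall prove that in the ground state these limits exist, and that on the horizon

$$\langle T_{\mu\nu}\rangle=\frac{a}{8\pi^2M^4}\,g_{\mu\nu}+F_{\mathcal H}\,\partial_\mu\rho\,\partial_\nu\rho,\tag{3}$$

$$F_{\mathcal H}=-\frac{2c\,h_0^2}{\pi^2M^4}\ln(\mu M)+\frac{\kappa\,\mathbf n\cdot\nabla h_0}{M^3}+\frac{\xi}{8\pi^2M^4}\Big(1+\sum_{j>1}\frac{M_j^2}{d_j^2}\Big).\tag{4}$$

The last term is present only for the scalar. Here $\mu$ is the renormalization scale multiplied by a pure number, which depends on the field and the scheme but not on the black holes. At finite inverse temperature $\beta$ we shall find instead

$$\lim_{\rho\to0}H^{-4}E=\frac{N\pi^2}{30\beta^4}.\tag{5}$$

The constants are as follows, with $a$ and $c$ the usual trace anomaly coefficients.

| field | $a$ | $c$ | $\kappa$ | $N$ |
|---|---|---|---|---|
| scalar | 1/360 | 1/120 | $(1-10\xi)/40\pi^2$ | 1 |
| Dirac | 11/360 | 1/20 | $-1/10\pi^2$ | 7/2 |
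| Maxwell | 31/180 | 1/10 | $-1/5\pi^2$ | 2 |

We begin with the inversion, which is that of Couch and Torrence [8] for one hole and of Brill and Lindquist [9] for several. For any $\epsilon>0$ put $\mathbf y=\epsilon M^2\mathbf x/\rho^2$ and $r=|\mathbf y|$, and rescale $t$ by $\epsilon$. Equation (1) becomes

$$g=e^{2\sigma}\tilde g,\qquad e^\sigma=M/r,\qquad \tilde g=-U^{-2}dt^2+U^2d\mathbf y^2,\tag{6}$$

$$U=1+\epsilon V,\qquad V=\sum_j\frac{m_j}{r_j},\qquad r_j=|\mathbf y-\epsilon\mathbf X_j|.\tag{7}$$

Here $m_1=M$ and $\mathbf X_1=0$, while $m_j=MM_j/d_j$ and $\mathbf X_j=M^2\mathbf x_j/d_j^2$ for $j>1$. Three moments will matter:

$$m=\sum m_j=Mh_0,\qquad \mathbf p=\sum m_j\mathbf X_j=M^3\nabla h_0,\qquad A=\sum m_j^2.\tag{8}$$

Away from $r=0$ both metrics are smooth in $\epsilon$, with $U=1+\epsilon m/r+\epsilon^2\mathbf p\cdot\mathbf n/r^2+O(\epsilon^3)$. At $\epsilon=0$, $\tilde g$ is flat and $g$ is the Bertotti–Robinson metric. Since $\rho=\epsilon M^2/r$, an expansion in $\epsilon$ on the sphere $r=1$ is an expansion about the horizon.

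Both metrics have zero scalar curvature, so all three field equations are conformally covariant between them. At Euclidean frequency $\omega$, the scalar two-point function on $\tilde g$ is

$$G=(-\Delta+\omega^2U^4)^{-1}.\tag{9}$$

For the other fields define, on $L^2(d^3y)$,

$$\mathcal D=U^{-1}DU^{-1},\qquad D=-i\boldsymbol\sigma\cdot\nabla\ \text{ (Dirac)},\qquad D=\mathrm{curl}\ \text{ (Maxwell)}.\tag{10}$$

Up to local powers of $U$, the entries of the Dirac propagator are constant multiples of $(\mathcal D\mp i\omega)^{-1}$. The Maxwell field-strength correlator is the orthogonal projection onto the closure of the exact two-forms. In the same normalization this is the projection onto the pairs $(i\omega f,\mathcal Df)$, so its entries are constant combinations of $1$ and $\omega(\mathcal D\mp i\omega)^{-1}$.

The operators $\mathcal D$ and $-U^{-2}\Delta U^{-2}$ are unitarily equivalent to the Dirac operator, the curl and the Laplacian of the complete metric $U^4d\mathbf y^2$. They are therefore essentially self-adjoint on test functions supported away from the centers [10], and their domains are the maximal ones.

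We use Hadamard renormalization [11]. On a small Euclidean ball away from $r=0$, take a truncated symmetric Hadamard parametrix $Z_\epsilon$ for the relevant Laplace-type operator $L_\epsilon$. For spin ½ apply the Dirac operator to it once, and for spin 1 apply an exterior derivative at each point. Subtracting the result from the two-point function leaves a kernel $W_\epsilon$. The stress tensor is the coincidence limit of a differential operator acting on $W_\epsilon$, plus local curvature terms.

The following *transfer principle* removes the need to estimate mode sums. Suppose that, for each pair of test functions in the ball, the smeared two-point function has an expansion through order $\epsilon^q$ with remainder $o(\epsilon^q)$. Then so do $\langle T_{\mu\nu}\rangle$, $\langle\phi^2\rangle$ and their derivatives, locally uniformly.

To prove it, note that $Z_\epsilon$ is smooth in $\epsilon$ as a distribution, since each $\epsilon$-derivative is $O(\text{distance}^{-2})$. By the Banach–Steinhaus and kernel theorems, $W_\epsilon$ then has the stated expansion in a Sobolev norm of negative order. It also satisfies the elliptic equation

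$$(L_\epsilon+L'_\epsilon)W_\epsilon=S_\epsilon$$

on the product of two balls. The source $S_\epsilon$ is as differentiable as we wish, jointly in $\epsilon$ and the two points, if the truncation order is high enough.

Matching powers of $\epsilon$ shows in turn that each coefficient of $W_\epsilon$ is as regular as we wish. The remainder divided by $\epsilon^q$ tends to zero in the negative norm, and it solves the same equation with a source tending to zero in a high Sobolev norm. Interior elliptic estimates, which are uniform in $\epsilon$, and Sobolev embedding complete the proof.

We also use the known conformal transformation law [12]. For conformally invariant fields, and for two electrovacuum metrics related by $g=e^{2\sigma}\tilde g$, it reads

$$T^\mu{}_\nu-\frac{a}{8\pi^2}K^\mu{}_\nu=e^{-4\sigma}\Big(\tilde T^\mu{}_\nu-\frac{a}{8\pi^2}\tilde K^\mu{}_\nu+\lambda B^\mu{}_\nu[\sigma]\Big),\qquad\lambda=-\frac{c}{2\pi^2},\tag{11}$$

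where

$$K_{\mu\nu}=\tfrac14g_{\mu\nu}R_{\alpha\gamma}R^{\alpha\gamma}-2R^{\alpha\gamma}C_{\alpha\mu\gamma\nu},\qquad B_{\mu\nu}[\sigma]=\big(\tilde\nabla^\alpha\tilde\nabla^\gamma+\tfrac12\tilde R^{\alpha\gamma}\big)\big(\sigma\tilde C_{\alpha\mu\gamma\nu}\big).$$

For constant $\sigma$ the $K$ terms cancel, and the law holds for any metric. For the scalar with $R=0$ we have in addition

$$T^{(\xi)}_{\mu\nu}=T^{(1/6)}_{\mu\nu}+\big(\xi-\tfrac16\big)\big(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu+R_{\mu\nu}\big)\langle\phi^2\rangle,\qquad\langle\phi^2\rangle=e^{-2\sigma}\langle\tilde\phi^2\rangle.\tag{12}$$

Thermal states can now be dealt with quickly. Set $\epsilon=1$ and center the coordinates at $\mathbf y=\mathbf n/\delta$. The metric $\tilde g$ is locally smooth in $\delta$ and flat at $\delta=0$. On test functions, $\mathcal D$ and $-U^{-2}\Delta U^{-2}$ converge to their flat counterparts, for which test functions form a core. Their resolvents therefore converge strongly, and each nonzero Matsubara term converges with a summable bound.

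The scalar zero-frequency term is $(-\Delta)^{-1}$ for every $\delta$. The Maxwell zero-frequency term consists of the projections onto the kernel and the closed range of $\mathcal D$. These converge too, because the two subspaces contain $U\nabla f$ and $U^{-1}\mathrm{curl}\,f$ respectively, and gradients and curls of test functions together span a dense subspace.

By the transfer principle with $q=0$, $\tilde T$ tends to the flat thermal tensor and $\langle\tilde\phi^2\rangle$ tends, with its derivatives, to a constant. The curvature terms in (11) and the correction in (12) are $o(r^4)$, and $e^{-4\sigma}H^{-4}\to1$. This proves (5).

At zero temperature we need the expansion through $\epsilon^2$. Let $f,f'$ be the time Fourier transforms of test functions supported away from $r=0$. Let $C$ denote a bounded, rapidly decreasing function of $\omega$ that is independent of $\epsilon$. The Yukawa kernel of $Y=(-\Delta+\omega^2)^{-1}$ gives

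$$|\omega|^s\,|\partial^lYf|\le C(1+r)^{-1-s-l}.\tag{13}$$

This supplies the decay at large $r$, and the domination in $\omega$, for all limits below.

We use two elementary facts. First, $V\to m/r$ in $L^2_{\rm loc}$, by continuity of translations. Second, a continuous function $\varphi=O((1+r)^{-4})$ has a $C^1$ Newtonian potential, so

$$\int V\varphi=m\int\frac{\varphi}{r}+\epsilon\int\frac{\mathbf p\cdot\mathbf n}{r^2}\,\varphi+o(\epsilon).\tag{14}$$

For spins ½ and 1, put $u=(D-i\omega)^{-1}f$ and $u'=(D+i\omega)^{-1}f'$. In the Dirac case $u=(D+i\omega)Yf$, and in the Maxwell case $\omega u=(\omega D+i\omega^2-i\nabla\,\mathrm{div})Yf$. Each of these is bounded by $C(1+r)^{-2}$. Since $1/r_j$ is locally square integrable, $Uu$ lies in the domain of $\mathcal D$, and

$$(\mathcal D-i\omega)Uu=U^{-1}f-i\omega(U-U^{-1})u.\tag{15}$$

Let $\mathcal R=(\mathcal D-i\omega)^{-1}$. Using (15) and its counterpart for $u'$ gives the exact identity

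$$\langle f',U^{-1}\mathcal RU^{-1}f\rangle=\langle f',u\rangle+i\omega\langle u',(U^2-1)u\rangle-\omega^2\big\langle(U-U^{-1})u',\mathcal R\,(U-U^{-1})u\big\rangle.\tag{16}$$

Now $(U-U^{-1})u/\epsilon=V(1+U^{-1})u\to2mu/r$ in $L^2$. Also $\|\mathcal R\|\le1/|\omega|$, so (15) shows that $\mathcal R\to(D-i\omega)^{-1}$ strongly. Hence (16) equals

$$\langle f',u\rangle+2i\omega\epsilon m\Big\langle u',\frac ur\Big\rangle+\epsilon^2\Big[i\omega\Big\langle u',\frac{2\mathbf p\cdot\mathbf n+m^2}{r^2}u\Big\rangle-4\omega^2m^2\Big\langle\frac{u'}r,(D-i\omega)^{-1}\frac ur\Big\rangle\Big]+o(\epsilon^2).\tag{17}$$

The remainder divided by $\epsilon^2$ is bounded by $C$, in the Maxwell case after including the factor $\omega$ that the correlator carries. We may therefore integrate over $\omega$.

The scalar needs more care, because $U^4$ is not locally integrable. Put $u=Yf$ and take the trial function

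$$w=e^{-|\omega|\Phi}u,\qquad\Phi=\epsilon^2\sum_j m_j^2/r_j,$$

with $u',w'$ defined in the same way from $f'$. The function $w$ vanishes to infinite order at the centers and satisfies $(-\Delta+\omega^2U^4)w=f+\eta$, where

$$\eta=(e^{-|\omega|\Phi}-1)f+e^{-|\omega|\Phi}\big(\omega^2Qu+2|\omega|\nabla\Phi\cdot\nabla u\big),\qquad Q=U^4-1-|\nabla\Phi|^2.\tag{18}$$

Thus $Gf=w-G\eta$, and

$$\langle f',Gf\rangle=\langle f',w\rangle-\langle w',\eta\rangle+\langle\eta',G\eta\rangle.\tag{19}$$

The terms $\epsilon^4m_j^4/r_j^4$ cancel in $Q$. In each remaining quartic monomial, one of the distances is at least a fixed multiple of $\epsilon$. Therefore

$$Q=4\epsilon V+6\epsilon^2V^2+O\Big(\epsilon^3\sum_j r_j^{-3}\Big).$$

For $0\le\theta\le1$ we have $e^{-|\omega|\Phi}\le{\rm const}\,(r_j/|\omega|\epsilon^2)^\theta$. Taking $\theta=3/4$ and then $\theta=1/4$, the error in $Q$ contributes $O(\epsilon^{3/2})$ to $\|\eta\|_{6/5}$ and $O(\epsilon^{5/2})$ to $\langle w',\eta\rangle$. The negative powers of $|\omega|$ are absorbed by the prefactor $\omega^2$.

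It follows that $\eta/\epsilon\to4m\omega^2u/r$ in $L^{6/5}$. By Sobolev's inequality, $G:L^{6/5}\to L^6$ is bounded uniformly in $\epsilon$ and $\omega$. The relation $Gf=w-G\eta$ then shows that $G\to Y$ strongly, which determines the last term of (19) to order $\epsilon^2$.

In the remaining integrals of $\langle w',\eta\rangle$ the exponential may be dropped at a cost $O(\epsilon^3)$. This follows from $1-e^{-z}\le z^\theta$, with $\theta=1$ in the term $4\epsilon V$ and $\theta=1/2$ in the terms $6\epsilon^2V^2$ and $\nabla\Phi$.

Finally, the terms of (19) linear in $\Phi$ are

$$|\omega|\int\big[\Phi\,(u\Delta\bar u'-\bar u'\Delta u)-2\bar u'\,\nabla\Phi\cdot\nabla u\big]=-|\omega|\int\nabla\Phi\cdot\nabla(\bar u'u)=-4\pi\epsilon^2A|\omega|\,\bar u'(0)u(0)+o(\epsilon^2).$$

Collecting terms,

$$\begin{aligned}\langle f',Gf\rangle={}&\langle f',u\rangle-4\epsilon m\omega^2\Big\langle u',\frac ur\Big\rangle+\epsilon^2\Big[-\omega^2\Big\langle u',\frac{4\mathbf p\cdot\mathbf n+6m^2}{r^2}u\Big\rangle\\&+16m^2\omega^4\Big\langle\frac{u'}r,Y\frac ur\Big\rangle-4\pi A|\omega|\,\bar u'(0)u(0)\Big]+o(\epsilon^2),\end{aligned}\tag{20}$$

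again with a remainder dominated in $\omega$. The coefficient $4\pi A$ is the total horizon area of the inverted geometry, as expected from the universal low-frequency absorption cross section [13].

The transfer principle applied to (17) and (20) now gives, for the orthonormal components on $r=1$,

$$T=T^{(0)}+\epsilon m\,T^{(1)}+\epsilon^2\big(m^2T^{(2)}+\mathbf p\cdot\mathbf T^{(3)}+A\,T^{(4)}\big)+o(\epsilon^2),\tag{21}$$

uniformly in $\mathbf n$. The coefficients do not depend on the other holes. All except $\mathbf T^{(3)}$ are spherically symmetric, and $T^{(4)}$ occurs only for the scalar.

At $\epsilon=0$, Eqs. (11) and (12) give $T^{(0)}=ag/8\pi^2M^4$, and spherical symmetry gives $T_{\rho I}=O(\epsilon^2)$. By (2), regularity now depends on one question: whether $E+P$ vanishes in $T^{(1)}$.

Consider first the conformally invariant fields. On $\tilde g$ write $\tilde T=\epsilon m\,t+O(\epsilon^2)$. The tensor $t$ is static, spherically symmetric and conserved. It is traceless because the anomaly is quadratic in the curvature. It is homogeneous of degree $-5$ because $B[1]$ vanishes at first order for harmonic $U$. Any tensor with these properties has radial pressure $-t_{00}/2$ and is determined by $t_{00}$.

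To find $t_{00}$, replace $U$ by $1+\epsilon\chi$, with $\chi$ smooth and compactly supported. This is the weak-field problem of [14]. The first-order energy density is a rotation-invariant convolution $\Pi*\chi$. The Weyl tensor is purely electric, with

$$C_{0i0j}=-\big(\partial_i\partial_j-\tfrac13\delta_{ij}\Delta\big)\chi,\qquad B_{00}[1]=-\tfrac23\Delta^2\chi.$$

Under $\chi(\mathbf y)\to\chi(\mathbf y/L)$, Eq. (11) with $\sigma=\ln L$ gives $L^4\hat\Pi(k/L)=\hat\Pi(k)-\frac23\lambda k^4\ln L$. Hence

$$\hat\Pi(k)=k^4\big(\tfrac23\lambda\ln k+{\rm const}\big).$$

Away from the origin, the inverse Fourier transform of $\ln k$ is $-1/4\pi r^3$. Thus $\Pi*(1/r)=4\lambda/r^5$.

Now let $\chi$ approach $1/r$ through cutoffs at small and large $r$. The first-order two-point functions converge as distributions, by (13). Their differences solve the flat field equations near the observation point, so they converge smoothly there. For spins ½ and 1 the limit is the first-order term of (17).

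For the conformal scalar the Born term is $-\langle u',(4\omega^2\chi-\frac13\Delta\chi)u\rangle$. Its limit differs from the first-order term of (20) by a multiple of $\bar u'(0)u(0)$. We treat this together with the last term of (20).

A term $-4\pi|\omega|^s\bar u'(0)u(0)$, with $s=0$ or $1$, changes the two-point function on the Bertotti–Robinson metric by

$$\delta G=-\frac{1}{4\pi^2M^2}\,{\rm Re}\,\big(r+r'-i(\tau-\tau')\big)^{-1-s},\tag{22}$$

where $\tau$ is Euclidean time. In real time this is annihilated by $(\partial_t+\partial_r)(\partial_{t'}+\partial_{r'})$. In that geometry $\ell$ is an affinely parametrized geodesic field and $R_{\mu\nu}\ell^\mu\ell^\nu=0$. The change in $F$ is therefore $-\xi\,\partial_\rho^2\,\delta\langle\phi^2\rangle$.

For $s=0$, $\delta\langle\phi^2\rangle$ is linear in $\rho$, so $E+P$ is unchanged. Since the change in $t$ has $P=-E/2$, it vanishes entirely. For $s=1$, including the factor $\epsilon^2A$, we have $\delta\langle\phi^2\rangle=-A\rho^2/16\pi^2M^6$. This gives the last term of (4).

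We conclude that for all three conformal fields

$$t_{00}=4\lambda/r^5.\tag{23}$$

This is the familiar far-field tail [14,15]. Its insensitivity, for the conformal scalar, to the difference between a star and a black hole was noted in [15].

Next we evaluate the anomalous term in (11). Put $e_{ij}=\partial_i\partial_j(1/r)$, which is harmonic and divergence free. Let $b_{\mu\nu}[\psi]=\partial^\alpha\partial^\gamma(\psi\,C_{\alpha\mu\gamma\nu})$ for the purely electric Weyl tensor with $C_{0i0j}=e_{ij}$. Writing $S_{ij}=\psi e_{ij}$, one has

$$b_{00}=\partial_i\partial_jS_{ij},\qquad b_{ij}=\Delta S_{ij}+\delta_{ij}b_{00}-2\partial_k\partial_{(i}S_{j)k}.$$

For any function $\psi$ these give

$$b_{00}=\frac{3\partial_r^2\psi-\Delta\psi}{r^3},\qquad b_{00}+b_{rr}=\frac{2\,\partial_r^2\psi}{r^3}.\tag{24}$$

At first order $B[\sigma]=\epsilon m\,b[\ln r]$, since constants drop out of $b$. This tensor is also conserved, traceless, spherically symmetric and of degree $-5$, and by (24) its energy density is $-4\epsilon m/r^5$. Comparison with (23) yields the cancellation

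$$t+\lambda\,b[\ln r]=0.\tag{25}$$

Since $\tilde K=O(\epsilon^2)$, Eq. (11) reduces to $T=aK/8\pi^2+O(\epsilon^2)$.

The tensor $K$ contributes nothing to $E+P$ at linear order in any perturbation of the Bertotti–Robinson metric. Indeed $K_{\mu\nu}\ell^\mu\ell^\nu=-2R^{\alpha\gamma}C_{\alpha\mu\gamma\nu}\ell^\mu\ell^\nu$, and the background Weyl tensor vanishes. The background $R^{\alpha\gamma}$ is a combination of $g^{\alpha\gamma}$ and $\ell^{(\alpha}\bar\ell^{\gamma)}$, where $\bar\ell$ is the other radial null vector, and both contractions are zero.

For general $\xi$, the first-order part of $\langle\phi^2\rangle$ is spherically symmetric and proportional to $\epsilon/r$, hence linear in $\rho$. The correction in (12) then adds nothing to $E+P$ at this order. Thus $E+P=O(\epsilon^2)$ in every case, and by (21) $F$ has a limit. This proves continuity and (3).

It remains to identify the other two terms of (4). The $\mathbf p$ terms of $U$, (17) and (20) arise from the first-order terms by the translation $m/r\to-\epsilon\,\mathbf p\cdot\nabla(1/r)$. The part of $\tilde T+\lambda B[\sigma]$ linear in $\mathbf p$ is therefore $\epsilon^2$ times

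$$-\mathbf p\cdot\nabla\big(t+\lambda b[\ln r]\big)+\lambda\,b[\mathbf p\cdot\nabla\ln r]=\lambda\,b[\mathbf p\cdot\mathbf n/r].$$

By (24) this has $E+P=4\lambda\,\mathbf p\cdot\mathbf n/r^6$. Multiplying by $\epsilon^2H^2(r/M)^4$ gives the contribution $4\lambda\,\mathbf p\cdot\mathbf n/M^6$ to $F_{\mathcal H}$. So $\kappa=4\lambda$ for conformal fields.

For general $\xi$ we need $\langle\tilde\phi^2\rangle$ at first order. Its response kernel for the operator (9) is, away from the origin,

$$-4\int\frac{d\omega}{2\pi}\,\omega^2\,\frac{e^{-2|\omega|r}}{16\pi^2r^2}=-\frac{1}{16\pi^3r^5}.$$

Its scaling anomaly is proportional to $\Delta\chi$, so its Fourier transform is $-k^2(\ln k+{\rm const})/24\pi^2$. The cutoff argument used above gives $\langle\tilde\phi^2\rangle=\epsilon m/24\pi^2r^3$ at first order. By translation, the dipole part of $\langle\phi^2\rangle$ is $\rho^2\,\mathbf p\cdot\mathbf n/8\pi^2M^6$. Equation (12) then adds $-(\xi-\frac16)/4\pi^2$ to $\kappa$, which gives the tabulated value.

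The $m^2$ term is $h_0^2$ times its value for an isolated hole of mass $M$. For that hole the Bach tensor $B[1]$ has

$$H^2(B_{00}+B_{\rho\rho})=\frac{4M^2}{(\rho+M)^6}.$$

Equation (11) with constant $\sigma$ therefore makes the term equal to $4\lambda h_0^2M^{-4}(\ln M+{\rm const})$; the correction in (12) scales homogeneously. Absorbing the constant into $\mu$ completes the proof of (4). We have not computed this constant in any particular scheme. For a given field it can be changed at will by a finite renormalization of the Weyl-squared coupling.

Equation (25) also accounts for the failure of the analytic approximations. Taken alone, the anomalous term would give $F\simeq c\,h_0/\pi^2M^3\rho$. For a scalar and one hole this is $1/120\pi^2M^3\rho$, exactly the pole in Eq. (4) of [3]. The approximations contain this local term but lack the nonlocal tail (23), whose image under inversion cancels it.

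Thus zero temperature is the only temperature at which these fields have finite stress-energy on a Majumdar–Papapetrou horizon. In the ground state the other holes affect the horizon value only through the three moments (8), and they imprint on it a dipole whose coefficient is independent of the renormalization scheme. We have proved continuity, not smoothness, and we have worked on a fixed background. Massive fields, charged fields, and the coupled photon–graviton fluctuations of the holes themselves are not covered.
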